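\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\wt}{\widetilde}

\title{The general multivariate Krawtchouk polynomials as limits of self-dual $q$-Racah polynomials, and Leonard's theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-Racah extension of the general Krawtchouk polynomials of Griffiths is obtained in any number $d$ of variables. The new polynomials are orthogonal for a positive weight, satisfy a second-order difference equation and have duals in the same family. They depend on $q$ and on $d(d+1)/2+2$ further parameters, and every generic rotation of $\mathbb{R}^{d+1}$ is reached in the Krawtchouk limit. They come out of a $d$-variable version of Leonard's theorem. On a triangular grid built from arbitrary monotone lattices, all pairs of mutually dual orthogonal polynomial systems with one second-order equation on each side are determined. Each consists of $q$-Racah recoupling coefficients, or their limits, joined by a free orthogonal matrix. It is also shown that for $d\geqslant3$ the remaining bispectral equations of such an extension cannot all be of second order when the rotation is generic.

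\medskip
\noindent AMS classification scheme numbers: 33D50, 33C50, 33D45, 39A14
\end{abstract}

\section{Introduction}

The purpose of this paper is to carry the multivariate Krawtchouk polynomials, with all their parameters, to the top of the $q$-Askey scheme, and to find every family on a triangular grid that shares their basic properties. Three properties will be retained: the polynomials are orthogonal, their duals are orthogonal polynomials, and each of the two systems obeys a second-order difference equation whose eigenvalue depends on the total degree. It will be seen that these requirements can be solved completely in any number of variables.

In one variable the answer is classical. Leonard \cite{Leonard} showed that orthogonal polynomials with orthogonal duals are the $q$-Racah polynomials and their limits, and Terwilliger \cite{Ter} recast this result as the classification of Leonard pairs.

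In $d$ variables two constructions have developed side by side. Griffiths \cite{Griffiths} introduced Krawtchouk polynomials with $d(d+1)/2$ parameters. Their Lie-algebraic theory is due to Iliev and Terwilliger \cite{IT,IlievK}, and Genest, Vinet and Zhedanov \cite{GVZ} identified them with the matrix elements of a rotation of $\mathbb{R}^{d+1}$ between oscillator states. On the other hand, Tratnik \cite{Tratnik} and Gasper and Rahman \cite{GR} defined Racah and $q$-Racah polynomials with $d+2$ parameters besides $q$ and the size of the grid. These are self-dual and bispectral \cite{GI,Iliev} and are recoupling coefficients of $su_q(1,1)$ \cite{GIV}, but their Krawtchouk limits correspond to very special rotations. The paper \cite{GVZ} closes by asking for a $q$-extension of the general polynomials, and for analogues higher in the Askey scheme with more parameters than those of Tratnik.

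The $q$-analogues found in \cite{GPV,BKV} are of Tratnik type. Closest to the present work are the bivariate Griffiths polynomials of Racah and $q$-Racah type of Cramp\'e and collaborators \cite{CFR,GriffR,GriffQ}. They are sums of products of three univariate polynomials and are fully bispectral, but they have no more parameters than the Tratnik polynomials. Hybrids of a Hahn polynomial with a Griffiths polynomial in fewer variables occur in association schemes \cite{Kurihara}. We know of no earlier self-dual family above the Krawtchouk level that has the general Griffiths polynomials as limits when $d\geqslant3$. As for classification, Iliev and Xu \cite{IX} treated second-order equations on the uniform lattice, in the spirit of Krall and Sheffer \cite{KS}, and the corresponding problem for $q$-difference equations was raised in \cite{Iliev}.

Our results are the following. The lattices are arbitrary at the outset. The difference equation forces them to be $q$-quadratic, up to limits, and forces the weight to be that of Gasper and Rahman or a member of one further family (Theorem~\ref{T1}). Duality then constrains only one pair of operators. This pair acts reducibly, and the two systems can be joined by any orthogonal matrix on its multiplicity spaces (Theorem~\ref{T2}). That matrix carries the rotation angles which are missing from the Tratnik polynomials, and one obtains an explicit $q$-Racah extension of all the Griffiths polynomials (Theorem~\ref{T3}). The Griffiths polynomials have $d$ second-order equations on each side, whereas only one on each side is claimed for the extension. Theorem~\ref{T4} shows that for $d\geqslant3$ they cannot all be kept on these grids.

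The material is arranged as follows. Section 2 fixes the setting. Section 3 constructs two families of weights, and Section 4 shows that there are no others. Section 5 deals with duality. The extension of the Griffiths polynomials is given in Section 6, and its recurrence relations and difference equations are examined in Section 7. The known results that are used are stated in the Appendix.

\section{Orthogonal polynomials on a triangular grid}

In this section the problem is stated, and the space of functions on the grid is decomposed into Leonard pairs.

\subsection{The grid}

Let $d\geqslant2$ and $N\geqslant3$, and put
\[
S=\{s\in\mathbb{Z}^d:\ 0\leqslant s_1\leqslant\dots\leqslant s_d\leqslant N\}.
\]
A \emph{lattice} is a strictly monotone real sequence $\theta_0,\dots,\theta_N$. Given $d$ lattices $\theta^1,\dots,\theta^d$, the variables are $x_j=\theta^j_{s_j}$. We write $\Pi_k$ for the polynomials of total degree at most $k$ in $x_1,\dots,x_d$.

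An element of $\Pi_k$, $k\leqslant N$, that vanishes for $s_d\leqslant k$ is zero. Indeed, it vanishes on the hyperplane $x_d=\theta^d_k$ by induction on $d$, and its quotient by $x_d-\theta^d_k$ vanishes by induction on $k$. By counting dimensions, every function on $S$ is a unique element of $\Pi_N$. The \emph{reversal} $s_j\mapsto N-s_{d+1-j}$ maps $S$ to itself and will be used to exchange the two ends of the grid.

\subsection{Classical weights and duality}

Let $w$ be a positive probability weight on $S$, with expectation $\E$. Let $V$ be the space of complex functions on $S$ with the associated inner product, and let $V_k=\Pi_k\ominus\Pi_{k-1}$. A matrix $B(s,s')$ is a \emph{second-order operator} if it vanishes whenever $|s_j-s_j'|>1$ for some $j$. We call $w$ \emph{classical} if there are a second-order operator $B$ and distinct real numbers $\lambda_0,\dots,\lambda_N$ such that
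\begin{equation}
BP=\lambda_kP\qquad\text{for all }P\in V_k .
\end{equation}

Take a second set of lattices $\wt\theta^j$, with variables $y_j=\wt\theta^j_{t_j}$, $t\in S$. A real orthogonal matrix $M(s,t)$ with $M(s,0)>0$ and $M(0,t)>0$ will be called \emph{doubly classical} if
\begin{enumerate}
\item[(i)] $M(s,t)/M(s,0)$ is a polynomial of degree $t_d$ in $x_1,\dots,x_d$;
\item[(ii)] $M(s,t)/M(0,t)$ is a polynomial of degree $s_d$ in $y_1,\dots,y_d$;
\item[(iii)] the weights $w(s)=M(s,0)^2$ and $\wt w(t)=M(0,t)^2$ are classical.
\end{enumerate}
The polynomials in (i) and (ii) are orthonormal for $w$ and $\wt w$, and are dual to each other. The families of Tratnik and of Gasper and Rahman are of this kind \cite{GI,Iliev}.

So are the Griffiths polynomials. Number the oscillator modes $0,\dots,d$, and let $R\in O(d+1)$ have positive entries in its row $0$ and its column $0$. When these entries are nonzero this is only a choice of signs. Let $U(R)$ be the operator that fixes the vacuum and sends $a_j^\dagger$ to $\sum_iR_{ij}a_i^\dagger$ by conjugation. Put $m_0=N-s_d$, $m_j=s_j-s_{j-1}$ with $s_0=0$, and define $n$ from $t$ in the same way. Then
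\begin{equation}\label{MR}
M_R(s,t)=\langle m_0,\dots,m_d|\,U(R)\,|n_0,\dots,n_d\rangle
\end{equation}
is doubly classical with linear lattices, and (i) gives the Griffiths polynomials \cite{GVZ}.

\subsection{Decomposition into Leonard pairs}\label{dec}

Let $w$ be classical and fix $j$. The operators $x_j$ and $B$ are self-adjoint, so $V$ is an orthogonal sum of subspaces $W$ that are irreducible under them. Each operator is block tridiagonal with respect to the eigenspaces of the other. They thus form a tridiagonal pair on $W$.

If $0\neq F\in W\cap V_k$ and $k<N$, then $x_jF$ has degree exactly $k+1$. Hence $W$ meets $V_l,\dots,V_N$ for some $l$, which we call its \emph{level}, and the dimensions of the intersections do not decrease. The first and last of them are equal to $1$ (see the Appendix), so all of them are. Therefore $W$ is a Leonard pair,
\[
W=h\,\C[x_j],\qquad h\in V_l,\qquad \dim W=N-l+1,
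\]
and $h$ is supported on $N-l+1$ consecutive values of $s_j$.

The summand of level $0$ consists of the functions of $s_j$. The projection on it is $\E[\,\cdot\,|s_j]$, which therefore commutes with $B$ and does not raise degrees. Put $\tau^j_k=(x_j-\theta^j_0)\cdots(x_j-\theta^j_{k-1})$. The polynomial $(B-\lambda_k)\tau^j_k$ has degree less than $k$ and vanishes for $s_j<k-1$. Thus
\begin{equation}\label{split}
B\tau^j_k=\lambda_k\tau^j_k+\varphi^j_k\tau^j_{k-1},
\end{equation}
where $\varphi^j_1,\dots,\varphi^j_N$ is the split sequence of this Leonard pair. For $i<j$ the function $\E[\tau^i_k|s_j]$ has degree at most $k$ and vanishes for $s_j<k$, so it is a multiple of $\tau^j_k$. Applying $\E$ and $\E[\,\cdot\,|s_j]$ to \eqref{split} gives
\begin{equation}\label{mom}
\E[\tau^j_k]=\prod_{n=1}^k\frac{\varphi^j_n}{\lambda_0-\lambda_n},\qquad
\E[\tau^i_k|s_j]=\mu^{ij}_k\,\tau^j_k,\qquad
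\mu^{ij}_k=\prod_{n=1}^k\frac{\varphi^i_n}{\varphi^j_n}.
\end{equation}

\section{Chains of $q$-Racah distributions}

In this section two families of weights are constructed and are shown to have a second-order equation. The parameters are complex and generic, and orthogonality refers to the bilinear form $\E[FG]$. The Askey--Wilson functional $\cL_{a,b,c,e}$ and the polynomials $p_n$ are recalled in the Appendix.

\subsection{The two families}

Attach to each index $j$ four parameters $(a_j,b_j,c_j,e_j)$ with $a_jb_j=q^{-N}$. Put
\[
z_j=a_jq^{s_j},\qquad x_j=z_j+z_j^{-1},\qquad u_j=a_{j+1}/a_j .
\]
The $j$th \emph{step} is the substitution
\[
(a_j,b_j,c_j,e_j)\longmapsto(u_ja_j,\ b_j/u_j,\ u_jc_j,\ e_j/u_j).
\]
\begin{itemize}
\item In \emph{family I}, each step produces the parameters of the next index. We then set $r=1$.
\item In \emph{family II} there is a break at an index $r$ with $1<r<d$. One has $c_j=0$ for $j<r$, and the parameters $c$ and $e$ are interchanged after step $r-1$, so that $e_j=0$ for $j\geqslant r$.
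\end{itemize}
The product $\Lambda=a_jb_jc_je_j$ does not depend on $j$, and it vanishes in family II. We take $\lambda_k=q^{-k}+\Lambda q^{k-1}$.

The weight is a Markov chain. The law of $s_d$ is $\cL_{a_d,b_d,c_d,e_d}$, and the law of $s_j$ given $s_{j+1},\dots,s_d$ is
\begin{equation}\label{link}
\cL_{a_j,\ u_j/z_{j+1},\ c_j,\ u_jz_{j+1}} .
\end{equation}
This law is carried by $0\leqslant s_j\leqslant s_{j+1}$. Family I is the weight of Gasper and Rahman. It is also a finite form of the Askey--Wilson process of Bryc and Weso{\l}owski \cite{BW}. Family II is reminiscent of their stitched processes \cite{BW2}.

Formula \eqref{A1} gives
\begin{equation}\label{cond}
\E\big[(a_jz_j^{\pm})_k\,\big|\,s_{j+1}\big]=\frac{(a_jc_j)_k}{(u_j^2a_jc_j)_k}\,(a_{j+1}z_{j+1}^{\pm})_k ,
\end{equation}
and then, by downward induction on $j$,
\[
\E\big[(a_jz_j^\pm)_k(b_{j+1}z_{j+1}^\pm)_l\big]
=\frac{(q^{-N})_{k+l}\,(a_jc_j,\,a_je_j)_k\,(b_jc_j,\,b_je_j/u_j^2)_l}{(\Lambda)_{k+l}} .
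\]
The case $l=0$ shows that $s_j$ has the law $\cL_{a_j,b_j,c_j,e_j}$. The formula is unchanged if the step is read backwards with $(a,c)$ and $(b,e)$ exchanged. Since these moments determine the law of $(s_j,s_{j+1})$, both families are stable under reversal.

\subsection{Orthogonal bases}

For $\bl=(l_1,\dots,l_{j-1})$ put $L_i=l_1+\dots+l_i$ and $L_i'=l_r+\dots+l_i$, empty sums being zero. Define
\begin{equation}\label{h}
h_{\bl}=\prod_{i<j}p_{l_i}\big(x_i;\ a_iq^{L_{i-1}},\ c_iq^{L'_{i-1}},\ u_iz_{i+1},\ u_i/z_{i+1}\big).
\end{equation}
This is a polynomial of degree at most $L_{j-1}$ in $x_1,\dots,x_j$. Sum over $s_1,s_2,\dots$ in turn. At each stage \eqref{A1} absorbs the factor left by the previous sums into the parameters of \eqref{link}, and \eqref{A3} evaluates the new sum. One finds, with $L=L_{j-1}$ and $L'=L'_{j-1}$,
\begin{equation}\label{hnorm}
\E[h_{\bl}h_{\bl'}|s_j]=\delta_{\bl\bl'}\,C_{\bl}\,(a_jz_j^\pm)_{L}(c_jz_j^\pm)_{L'},\qquad C_{\bl}\neq0 .
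\end{equation}
Reversal provides similar polynomials $g$ in $x_j,\dots,x_d$, of degree at most $J$, whose conditional norms are multiples of $(b_jz_j^\pm)_J(e_jz_j^\pm)_{J'}$. In family I one has $L'=L$ and $J'=J$. By the Markov property and \eqref{A1}, the products
\begin{equation}\label{basis}
h\,g\;p_n\big(x_j;\ a_jq^L,\ b_jq^J,\ c_jq^{L'},\ e_jq^{J'}\big),\qquad L+J+n\leqslant N,
\end{equation}
are mutually orthogonal and have nonzero norms. Counting shows that those with $L+J+n=k$ form a basis of $V_k$.

\subsection{The difference equation}

Define $B$ to be $\lambda_k$ on $V_k$. The products $hg$ span the functions on each layer $\{s_j=\text{const}\}$, and they are orthogonal there. If $s_j\notin[L,N-J]$, then $hg$ also has norm zero on the layer, and so it vanishes on it. In both families the product of the four parameters in \eqref{basis} is $\Lambda q^{2L+2J}$. The $q$-Racah difference operator for $p_n$, acting on $L\leqslant s_j\leqslant N-J$, thus has the eigenvalue
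\[
q^{-n}+\Lambda q^{2L+2J+n-1}=q^{L+J}\lambda_{L+J+n}.
\]
Hence $B$ acts on $hg\,F(s_j)$ as a three-point operator on $F$, and it changes $s_j$ by at most one. As $j$ is arbitrary, $B$ is of second order.

We say that a positive weight $w$ on given lattices is a \emph{limit} of a family if there are generic members whose weights tend to $w$ and for which, after affine changes, the sequences $\theta^j$ tend to the given lattices and $\lambda$ tends to a sequence of distinct real numbers. The spaces $V_k$ and the operators $B$ then converge. Every such limit is therefore classical.

\section{Determination of the classical weights}

It will now be shown that every classical weight is such a limit. Throughout this section $w$ is classical.

\subsection{The Markov property}

Fix $j$ and use the decomposition of Section \ref{dec}. Let $V^+$ be the sum of the summands whose support reaches $s_j=N$, and let $F_j$ be the space of functions of $s_1,\dots,s_j$. We claim that $V^+=F_j$.

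A summand of $V^+$ of level $l$ is generated by some $h\in\Pi_l$ that vanishes for $s_j<l$. If $j<d$, write $h=h|_{x_d=\theta^d_N}+(x_d-\theta^d_N)h'$. The first term vanishes for $s_j<l$. Hence $h'\in\Pi_{l-1}$ vanishes for $s_d\leqslant l-1$, and $h'=0$. Repeating the argument removes $x_{d-1},\dots,x_{j+1}$, so that $V^+\subset F_j$.

Conversely, let $F\in F_j$ have degree $k$. Its projection $F^+$ on $V^+$ lies in $F_j\cap\Pi_k$, and $F-F^+$ vanishes for $s_j=N$. Thus $F-F^+=(x_j-\theta^j_N)G$ with $G\in F_j\cap\Pi_{k-1}$. By induction on $k$, $G\in V^+$, whence $F\in V^+$.

By reversal, the functions of $s_j,\dots,s_d$ make up the summands whose support reaches $s_j=0$. Only the summand of level $0$ reaches both ends. It follows that $\E[F|s_j,\dots,s_d]=\E[F|s_j]$ for $F\in F_j$, so $s_1,\dots,s_d$ is a Markov chain.

The triangular systems \eqref{mom} now determine $w$. They express it as a rational function of the sequences $\theta^j,\lambda,\varphi^j$, which is regular as long as each $\theta^j$ and $\lambda$ have distinct terms and no $\varphi^j_k$ vanishes. By \eqref{cond}, the weights of Section 3 are given by the same function.

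\subsection{The parameters of the marginals}

By \eqref{A5} there is a number $q$ such that $\lambda$ and all the $\theta^j$ belong to the space $\cW$ of sequences spanned by $1,q^k,q^{-k}$, or by $1,k,k^2$ if $q=1$. The value $q=-1$ does not occur, because $1+q+q^{-1}=(\theta_0-\theta_3)/(\theta_1-\theta_2)>1$ for a monotone lattice.

Let $\cS$ be spanned by $q^{\pm k/2}$, or by $1,k$ if $q=1$. Let $[k]$ be its element with $[0]=0$ and $[1]=1$. Multiplication identifies $\cW$ with $\mathrm{Sym}^2\cS$. The elements of $\cW$, including the constant $1$, can therefore be factored as binary quadratic forms. An element of $\cW$ that vanishes at $k=1,2,3$ is zero. Everything depends continuously on $q^{1/2}$ when the elements of $\cS$ are specified by their values at $0$ and $1$.

Translate the lattices so that $\theta^j_N=0$, and write $\lambda_k-\lambda_0=[k]\rho(k)$ with $\rho\in\cS$. To a vector $v=(\kappa,f)\in\C\oplus\cS$ associate, linearly,
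\begin{equation}\label{array}
\chi_v=\kappa-\rho f,\qquad \theta^v_{k-1}=-[N+1-k]f(k),\qquad \varphi^v_k=[k][N+1-k]\chi_v(k).
\end{equation}
The sum in \eqref{A4} is equal to $[k][N+1-k]/[N]$. Hence $(\theta^j,\varphi^j)$ comes from a vector $v_j=(\kappa_j,f_j)$ with $\kappa_j\neq0$. We write $\chi_j$ for $\chi_{v_j}$; it does not vanish at $k=1,\dots,N$.

The vectors $v_i$ and $v_{i+1}$ are independent, for otherwise \eqref{mom} would force $s_i=s_{i+1}$. They span a plane $\ell_i$. Let
\[
\hat v_i=v_i-\frac{\varphi^i_1}{\varphi^{i+1}_1}\,v_{i+1}\in\ell_i ,\qquad\text{so that}\qquad \chi_{\hat v_i}(1)=0 .
\]

\subsection{The constraints}

Fix $i<j$ and put $\xi_i=x_i-\E[x_i|s_{i+1}]$. Let $T$ be the sum of the summands of level $1$ in $F_j$. Their generators span the same space as $\xi_1,\dots,\xi_{j-1}$. The projection of $\tau^i_k$ on $T$ has degree at most $k$, and so it is $\sum_{n<j}\xi_nQ_n(x_j)$ with $\deg Q_n\leqslant k-1$. The Markov property gives $\E[\xi_i\xi_n|s_j]=0$ for $n\neq i$. Therefore
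\[
\E[\xi_i\tau^i_k|s_j]=Q_i(x_j)\,\E[\xi_i^2|s_j].
\]
The last factor has degree at most $2$, vanishes for $s_j=0$ and is positive for $s_j\geqslant1$. It is thus $(x_j-\theta^j_0)\Gamma(x_j)$, where $\Gamma\neq0$ has degree at most $1$. The left side vanishes for $s_j<k$, which determines $Q_i$ up to a factor. Hence
\begin{equation}\label{one}
\E[\xi_i\tau^i_k|s_j]\ \in\ \C\,\tau^j_k\,\Gamma(x_j),\qquad 0\leqslant k<N .
\end{equation}

The same expectation can be computed from \eqref{mom}, the Markov property and the relation $x_i\tau^i_k=\tau^i_{k+1}+\theta^i_k\tau^i_k$. With $v=\hat v_i$ and a constant $C$ independent of $k$, this gives
\begin{equation}\label{two}
\E[\xi_i\tau^i_k|s_j]=\mu^{ij}_k\,\tau^j_k\Big(\theta^v_k-C+\frac{\varphi^v_{k+1}}{\varphi^j_{k+1}}\,(x_j-\theta^j_k)\Big).
\end{equation}
By \eqref{one}, the two coefficients of the bracket satisfy a linear relation that does not depend on $k$. The sequences $\varphi^v_k$, $\varphi^j_k$ and $\varphi^j_k\theta^v_{k-1}-\varphi^v_k\theta^j_{k-1}$, $1\leqslant k\leqslant N$, are thus linearly dependent. Write $v=(\kappa,f)$ and divide by $[k][N+1-k]$. It follows that
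\begin{equation}\label{dep}
\chi_v,\qquad \chi_j,\qquad [N+1-k]\,(\kappa f_j-\kappa_jf)
\end{equation}
are linearly dependent in $\cW$.

The vectors $v$ and $v_j$ are independent, since $\chi_v(1)=0\neq\chi_j(1)$, and condition \eqref{dep} depends only on the plane $\ell$ which they span. As $\kappa_j\neq0$, this plane contains a vector $(0,\nu)\neq0$, unique up to a factor. Using this vector in place of $v$, one sees that $\rho\nu$, $\chi_j$ and $[N+1-k]\nu$ are dependent. Now $\rho$ and $[N+1-k]$ form a basis of $\cS$, because $\lambda_1\neq\lambda_N$. We conclude that
\begin{equation}\label{adm}
\nu\ \text{ divides }\ \chi_{v'}\ \text{ for all }v'\in\ell .
\end{equation}

Taking $j=i+1$ shows that $\ell_i$ satisfies \eqref{adm}, with a factor $\nu_i$. Taking $j=i+2$ shows that the plane $\ell'$ spanned by $\hat v_i$ and $v_{i+2}$ satisfies it with a factor $\nu'$. Neither $\nu_i$ nor $\nu'$ vanishes at $1$, since they divide $\chi_i$ and $\chi_{i+2}$. Suppose that $\chi_{\hat v_i}\neq0$. It is then proportional both to $[k-1]\nu_i$ and to $[k-1]\nu'$, so that $\nu'\propto\nu_i$. The planes $\ell_i$ and $\ell'$ share the independent vectors $\hat v_i$ and $(0,\nu_i)$. Hence $v_{i+2}\in\ell_i$, and
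\begin{equation}\label{same}
\ell_{i+1}=\ell_i\qquad\text{unless}\qquad \chi_{\hat v_i}=0 .
\end{equation}

\subsection{Identification of the weight}\label{ident}

For the law $\cL_{a,b,c,e}$ with $ab=q^{-N}$, formulas \eqref{A1} and \eqref{mom} give
\begin{equation}\label{phi}
\varphi_k=a^{-1}q^{1-2k}(1-q^k)(1-q^{k-N-1})(1-acq^{k-1})(1-aeq^{k-1}).
\end{equation}
Here $\theta_k=aq^k+a^{-1}q^{-k}$, $\lambda_k=q^{-k}+\Lambda q^{k-1}$ and $ce=\Lambda q^N$. The difference between \eqref{phi} and $(\lambda_k-\lambda_0)(\theta_{k-1}-\theta_N)$ is
\[
a^{-1}q^{-k}(1-q^k)(1-q^{k-N-1})\,(\Lambda+a^2q^N-ac-ae).
\]
As $c+e$ varies, \eqref{phi} thus runs over all the sequences \eqref{array} with these $\theta$ and $\lambda$. There are two cases to consider.

\emph{Suppose that $\rho$ does not divide $1$.} Then $\chi_v\neq0$ for $v\neq0$. By \eqref{same}, all the $v_j$ lie in one plane, with a factor $\nu$. One cannot have $\nu\propto\rho$, since $\rho$ would then divide $\kappa_j\neq0$. The plane is therefore the kernel of the nonzero linear form $v\mapsto\chi_v \bmod\nu$, and it varies continuously with $(q^{1/2},\rho,\nu)$.

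Perturb these data, and the $v_j$ within the plane, so that $q$ is generic and $\rho$, $\nu$ and the $f_j$ all involve both $q^{k/2}$ and $q^{-k/2}$. After affine changes each $\varphi^j$ has the form \eqref{phi}, with $\Lambda\neq0$. Since $\nu$ divides every $\chi_j$, the parameters can be named so that $a_je_j$ does not depend on $j$. Then $c_j=\Lambda q^N/e_j$ is proportional to $a_j$. This is family I.

\emph{Suppose that $\rho$ divides $1$.} Replacing $q$ by $q^{-1}$ if necessary, we may take $\rho=q^{-k/2}$. Put
\[
o=(1,q^{k/2}),\qquad o'=(0,q^{-k/2}).
\]
One has $\chi_v=\rho\,(\kappa q^{k/2}-f)$, which vanishes only on $\C o$. A plane satisfying \eqref{adm} contains $o'$ if $\nu\propto\rho$. Otherwise $\kappa q^{k/2}-f\in\C\nu$ on the plane, and it contains $o$.

If $\ell_{i+1}\neq\ell_i$, then $o\in\ell_i$ by \eqref{same}. In that event $o\notin\ell_{i+1}$, since $o$ and $v_{i+1}$ would span both planes, and no further change can occur. So there is an index $r$, $1\leqslant r\leqslant d$, such that
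\begin{equation}\label{break}
v_j\in\C^{*}v_r+\C o\quad(j\leqslant r),\qquad v_j\in\C^{*}v_r+\C o'\quad(j\geqslant r).
\end{equation}
Perturb $q$ and $v_r$, keeping the coefficients in \eqref{break}, so that $q$ is generic and every $f_j$ involves both exponentials. After affine changes $\varphi^j$ has the form \eqref{phi} with $\Lambda=0$. One of $c_j,e_j$ is zero; call the other $\epsilon_j$. Then $\chi_j$ is a fixed multiple of $a_j^{-1}q^{-k}-\epsilon_jq^{-1}$.

Adding a multiple of $o$ does not change $\chi$, so $a_j\epsilon_j$ is constant for $j\leqslant r$. Adding a multiple of $o'$ changes neither the constant term of $\chi$ nor the coefficient of $q^k$ in $\theta$, so $\epsilon_j/a_j$ is constant for $j\geqslant r$. These are steps with $c=0$ followed by steps with $e=0$. They give family II if $1<r<d$, and family I with $c=0$ or $e=0$ otherwise.

In both cases a further small change makes the parameters generic in their family. Since $w$ is a continuous function of $\theta^j,\lambda,\varphi^j$, the following has been proved.

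\begin{theorem}\label{T1}
A positive weight on $S$, with arbitrary monotone lattices, is classical if and only if it is a limit of family I or of family II.
\end{theorem}

Family II is needed as soon as $d\geqslant3$. For the multinomial weight one has $q=1$, and all the $v_j$ lie in the plane spanned by $o$ and $o'$. Choose $1<r<d$, and move $v_r$ slightly off this plane through real values, keeping \eqref{break}. The weight stays positive and is a limit of family II. Its vectors $v_j$ span three dimensions, which cannot happen in a limit of family I.

\section{Duality}

In this section the doubly classical matrices are determined. From now on $r=1$ if all the planes $\ell_i$ coincide, and $r$ is the index of the break otherwise.

\subsection{The summands for the last variable}

Let $w$ be classical. Put $\nu=\nu_{d-1}$ and write $\chi_d=\sigma\nu$. For $\bl\in\mathbb{N}^{d-1}$ with $l=l_1+\dots+l_{d-1}\leqslant N$, put $l'=l_r+\dots+l_{d-1}$ and
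\begin{equation}\label{phil}
\varphi^{\bl}_k=[k-l]\,[N+1-k]\,\sigma(k+l')\,\nu(k+l-l'),\qquad l<k\leqslant N .
\end{equation}
We claim that under $x_d$ and $B$ one has $V=\bigoplus W_{\bl}$, where $W_{\bl}$ is the Leonard pair with eigenvalues $\theta^d_k$ and $\lambda_k$, $l\leqslant k\leqslant N$, and with split sequence \eqref{phil}.

For the families of Section 3, the subspace $h_{\bl}\C[x_d]$ carries the $q$-Racah pair with parameters $(a_dq^l,b_d,c_dq^{l'},e_d)$. By \eqref{phi}, its split sequence is
\[
a_d^{-1}q^{1-2k}(1-q^{k-l})(1-q^{k-N-1})(1-a_dc_dq^{k+l'-1})(1-a_de_dq^{k-1}).
\]
This is \eqref{phil}, because $\nu\propto q^{-k/2}(1-a_de_dq^{k-1})$ and $e_d=0$ when $l'\neq l$.

In the approximation of Section \ref{ident} the factors $\sigma$ and $\nu$ converge. Hence every word in $x_d$ and $B$ has the same trace on $V$ as on the direct sum of the bidiagonal pairs \eqref{A6} defined by \eqref{phil}. The two modules have the same composition factors. The number of summands of $V$ is the number of points with $s_d=N$, which is also the number of indices $\bl$. Each bidiagonal pair is thus irreducible, and the claim follows.

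A self-adjoint Leonard pair is represented by real matrices, so the orthogonal summands $W_{\bl}$ can be given real generators $h_{\bl}$, with $h_{\mathbf 0}=1$. Define
\begin{equation}\label{K}
K(s,\bl)=h_{\bl}(s)\,\Big(\frac{w(s|s_d)}{\E[h_{\bl}^2|s_d]}\Big)^{1/2}\quad\text{for } s_d\geqslant l,
\end{equation}
and $K(s,\bl)=0$ otherwise. The restrictions of $K(\cdot,\bl)$ to the layers $s_d=l,\dots,N$ form an orthonormal basis of $w^{1/2}W_{\bl}$. Let $\Phi_{\bl}(s_d,t_d)$, $l\leqslant s_d,t_d\leqslant N$, be the orthogonal matrix of eigenvectors of $B$ in this basis, with positive first row and column. It is a matrix of orthonormal univariate $q$-Racah functions, or a limit of one. We extend it by zero outside this range.

\subsection{Leonard's theorem in $d$ variables}

Let $M$ be doubly classical. Conjugate $B$ and $\wt B$ by $w^{1/2}$ and $\wt w^{1/2}$, so that they become symmetric matrices. By (i), the matrix $Y=My_dM^{T}$ is equal to $\wt\theta^d_k$ on $w^{1/2}V_k$. It is therefore a polynomial in $B$ of degree at most $N$. By (ii), $Y$ changes $s_d$ by at most one. On the summand of level $0$ the operator $B$ is irreducible tridiagonal, so this polynomial has degree one. We may thus take $\lambda=\wt\theta^d$, and likewise $\wt\lambda=\theta^d$. Then
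\begin{equation}\label{inter}
BM=My_d,\qquad x_dM=M\wt B .
\end{equation}

Conversely, let $M$ be an orthogonal solution of \eqref{inter} with $M(0,0)>0$. Its column $t$ lies in $w^{1/2}V_{t_d}$ and its row $s$ lies in $\wt w^{1/2}\wt V_{s_d}$. Hence $M$ is doubly classical with the weights $w$ and $\wt w$.

It remains to describe the isometric isomorphisms from the module of $(\wt B,y_d)$ to that of $(x_d,B)$. Exchanging the two operators of a Leonard pair preserves its split sequence, and that sequence determines the pair once the eigenvalues are given. Schur's lemma now yields the classification.

\begin{theorem}\label{T2}
The doubly classical matrices are exactly those obtained as follows. Take weights $w$ and $\wt w$ as in Theorem~\ref{T1} such that, after affine changes, $\lambda=\wt\theta^d$, $\wt\lambda=\theta^d$, and the two lists of sequences \eqref{phil} agree with multiplicities. Take any real orthogonal matrix $Z$ with $Z(\mathbf 0,\mathbf 0)=1$ and with $Z(\bl,\bl')=0$ unless $\varphi^{\bl}=\wt\varphi^{\,\bl'}$. Then
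\begin{equation}\label{M}
M(s,t)=\sum_{\bl,\bl'}K(s,\bl)\,\Phi_{\bl}(s_d,t_d)\,Z(\bl,\bl')\,\wt K(t,\bl').
\end{equation}
\end{theorem}

When $r=\wt r=1$, the sequence \eqref{phil} depends only on $l$. The two lists then agree as soon as $\chi_d=\wt\chi_d$ and $\sigma\propto\wt\sigma$, and $Z$ consists of one arbitrary orthogonal block for each level $l\geqslant1$.

\section{The $q$-Racah extension of the Griffiths polynomials}

Formula \eqref{M} is now made explicit in a range where the weights are positive, and its Krawtchouk limit is computed.

\subsection{Explicit expression}

Let $0<q<1$ and $\alpha,\gamma,\delta>0$. Let $\omega_n^{\alpha,\gamma,\delta}$ be the probability weight on $0\leqslant s\leqslant n$ proportional to
\begin{equation}\label{omega}
\frac{1-q^{\alpha+\gamma-1+2s}}{1-q^{\alpha+\gamma-1}}\,
\frac{(q^{\alpha+\gamma-1},q^{-n},q^{\gamma},q^{\alpha+\gamma+\delta+n-1})_s}{(q,q^{\alpha+\gamma+n},q^{\alpha},q^{1-\delta-n})_s}\;q^{s(1-\gamma-\delta)},
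\end{equation}
defined by continuity if $\alpha+\gamma=1$. It is positive, because the signs of $(q^{-n})_s$ and $(q^{1-\delta-n})_s$ cancel. Its value at the origin,
\begin{equation}\label{omega0}
\omega_n^{\alpha,\gamma,\delta}(0)=q^{\gamma n}\,\frac{(q^\alpha,q^\delta)_n}{(q^{\alpha+\gamma},q^{\gamma+\delta})_n},
\end{equation}
is symmetric in $\alpha$ and $\delta$. The orthogonal matrix of the $q$-Racah polynomials is
\begin{equation}\label{Phi}
\Phi_n^{\alpha,\gamma,\delta}(s,t)=\sqrt{\frac{\omega_n^{\alpha,\gamma,\delta}(s)\,\omega_n^{\delta,\gamma,\alpha}(t)}{\omega_n^{\alpha,\gamma,\delta}(0)}}\;
{}_4\phi_3\Big(\genfrac{}{}{0pt}{}{q^{-t},\,q^{t+\gamma+\delta-1},\,q^{-s},\,q^{s+\alpha+\gamma-1}}{q^{-n},\ q^{\gamma},\ q^{\alpha+\gamma+\delta+n-1}};q,q\Big).
\end{equation}
It is taken to be zero unless $0\leqslant s,t\leqslant n$.

Choose positive numbers $\alpha_0,\dots,\alpha_{d+1}$ and put $\gamma_j=\alpha_1+\dots+\alpha_j$. In family I take
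\[
a_j^2=q^{\alpha_0+\gamma_j-1},\qquad a_jc_j=q^{\gamma_j},\qquad a_je_j=q^{\alpha_0+\gamma_{d+1}+N-1}.
\]
With $s_{d+1}=N$, and after rescaling the variables, this gives
\begin{equation}\label{w}
x_j=q^{-s_j}+q^{s_j+\alpha_0+\gamma_j-1},\qquad w(s)=\prod_{j=1}^d\omega^{\alpha_0,\gamma_j,\alpha_{j+1}}_{s_{j+1}}(s_j),
\end{equation}
and $\lambda_k=q^{-k}+q^{k+\gamma_{d+1}-1}$. Insert \eqref{h} in \eqref{K}. The conditional norms \eqref{hnorm} telescope, and up to a sign that depends only on $\bl$ one finds
\begin{equation}\label{Kexp}
K(s,\bl)=\prod_{j=1}^{d-1}\Phi^{\alpha_0,\ \gamma_j+2L_{j-1},\ \alpha_{j+1}}_{s_{j+1}-L_{j-1}}\big(s_j-L_{j-1},\,l_j\big).
\end{equation}
The summand $W_{\bl}$ is the $q$-Racah pair of size $N-l$ with parameters $(\alpha_0,\gamma_d+2l,\alpha_{d+1})$. Its dual is obtained by exchanging $\alpha_0$ and $\alpha_{d+1}$. The conditions of Theorem~\ref{T2} thus hold for any positive numbers $\wt\alpha_j$ with
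\begin{equation}\label{match}
\wt\alpha_0=\alpha_{d+1},\qquad \wt\alpha_{d+1}=\alpha_0,\qquad \wt\alpha_1+\dots+\wt\alpha_d=\alpha_1+\dots+\alpha_d .
\end{equation}
Only the sum of the $d$ middle parameters is constrained.

The indices $\bl$ label the states of an oscillator with $d-1$ modes. We may therefore take for $Z$ the matrix of $U(\zeta)$, for any $\zeta\in O(d-1)$. This gives
\begin{equation}\label{main}
M(s,t)=\sum_{l=0}^{\min(s_d,t_d)}\Phi_{N-l}^{\alpha_0,\,\gamma_d+2l,\,\alpha_{d+1}}(s_d-l,\,t_d-l)\sum_{|\bl|=|\bl'|=l}K(s,\bl)\,\langle\bl|U(\zeta)|\bl'\rangle\,\wt K(t,\bl').
\end{equation}
Transposition exchanges $\alpha$ with $\wt\alpha$ and replaces $\zeta$ by $\zeta^T$. The family is thus its own dual.

\subsection{The parameters}

Besides $q$, the matrix \eqref{main} depends on
\[
(d+2)+(d-1)+\frac{(d-1)(d-2)}2=\frac{d(d+1)}2+2
\]
parameters. None of them is redundant. The columns of $M$ with $t_d\leqslant1$ determine $\Pi_1$, and hence each lattice up to an affine change. The rows do the same for the dual lattices. This fixes $q$ and the numbers $\alpha_0+\gamma_j$ and $\alpha_{d+1}+\wt\gamma_j$ for $j\leqslant d$. With these fixed, the value $w(0)=\omega_N^{\alpha_0,\gamma_d,\alpha_{d+1}}(0)$ is a strictly decreasing function of $\gamma_d$ by \eqref{omega0}. So $M$ determines $\alpha$ and $\wt\alpha$. It then determines $Z$, whose block of level $1$ is $\zeta$.

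\subsection{The Krawtchouk limit}

Let $q\to1$; this gives the family of Racah type. Then multiply all the $\alpha_j$ and $\wt\alpha_j$ by a number that tends to infinity. The weight \eqref{omega} becomes binomial, with parameter
\[
\pi=\frac{\gamma(\alpha+\gamma+\delta)}{(\alpha+\gamma)(\gamma+\delta)},
\]
and the series in \eqref{Phi} becomes ${}_2F_1(-t,-s;-n;1/\pi)$. The shifts of $\gamma$ by $2L_{j-1}$ and $2l$ have no effect in the limit. Hence $\Phi_n$ tends to the matrix, on the states with $n$ quanta, of the plane transformation
\begin{equation}\label{plane}
\begin{pmatrix}\sqrt{1-\pi}&\sqrt\pi\\ \sqrt\pi&-\sqrt{1-\pi}\end{pmatrix},
\end{equation}
where $s$ and $t$ count the quanta in the second mode \cite{GVZ}.

Let $R$ be as in \eqref{MR}, and put $\eta_j=R_{10}^2+\dots+R_{j0}^2$ for $j\leqslant d$ and $\eta_{d+1}=1$. Choose $\alpha_0=\alpha_{d+1}=1$ and $\gamma_d=R_{00}^{-1}-1$, and define the other $\gamma_j$ by
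\[
\frac{\gamma_j}{1+\gamma_j}=\eta_j\,\frac{\gamma_{d+1}}{1+\gamma_{d+1}} .
\]
This equation also holds for $j=d$, because $\eta_d=1-R_{00}^2$. The $\gamma_j$ are positive and increasing. The parameter $\pi$ of $\omega^{\alpha_0,\gamma_j,\alpha_{j+1}}$ is then $\pi_j=\eta_j/\eta_{j+1}$. Define $\wt\alpha$ in the same way from the row $0$ of $R$. The conditions \eqref{match} are satisfied.

Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis and $\wt{\mathbf e}_j=R\mathbf e_j$. Starting from $\mathbf v_1=\mathbf e_1$, put, for $j<d$,
\[
\mathbf v_{j+1}=\sqrt{1-\pi_j}\,\mathbf e_{j+1}+\sqrt{\pi_j}\,\mathbf v_j,\qquad
\mathbf u_j=\sqrt{\pi_j}\,\mathbf e_{j+1}-\sqrt{1-\pi_j}\,\mathbf v_j .
\]
Then $\mathbf v_j=\eta_j^{-1/2}\sum_{1\leqslant i\leqslant j}R_{i0}\mathbf e_i$. The product \eqref{Kexp} tends to the matrix of these successive changes of modes. It leads from $\mathbf e_1,\dots,\mathbf e_d$ to the modes $\mathbf u_1,\dots,\mathbf u_{d-1},\mathbf v_d$, which carry $l_1,\dots,l_{d-1},s_d-l$ quanta. Define $\wt{\mathbf u}_j$ and $\wt{\mathbf v}_j$ similarly from the $\wt{\mathbf e}_j$. One has
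\[
\wt{\mathbf e}_0=\sqrt{1-\pi_d}\,\mathbf e_0+\sqrt{\pi_d}\,\mathbf v_d,\qquad
\wt{\mathbf v}_d=\frac{\mathbf e_0-R_{00}\wt{\mathbf e}_0}{\sqrt{\pi_d}}=\sqrt{\pi_d}\,\mathbf e_0-\sqrt{1-\pi_d}\,\mathbf v_d .
\]
This is the transformation \eqref{plane} produced by the first factor of \eqref{main}. Finally, the $\mathbf u_j$ and the $\wt{\mathbf u}_j$ are two orthonormal bases of the orthogonal complement of $\mathbf e_0$ and $\wt{\mathbf e}_0$. Take $\zeta_{ij}=\mathbf u_i\cdot\wt{\mathbf u}_j$. The limit of \eqref{main} is then the expansion of $\langle m|U(R)|n\rangle$ over these intermediate bases. We have obtained the following result.

\begin{theorem}\label{T3}
Let $0<q<1$, let $\alpha$ and $\wt\alpha$ be positive parameters satisfying \eqref{match}, and let $\zeta\in O(d-1)$. The matrix \eqref{main} is doubly classical, with the $q$-quadratic lattices and the positive weight \eqref{w}. These matrices form a self-dual family with $d(d+1)/2+2$ essential parameters besides $q$ and $N$. For every $R$ as in \eqref{MR}, the Griffiths matrix $M_R$ is a limit of this family, along parameters that do not depend on $N$.
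\end{theorem}

\section{Recurrence relations and difference equations}

The two relations \eqref{inter} are a difference equation and a recurrence relation, each with at most $3^d$ terms. For the family \eqref{main}, the operators $B$ and $\wt B$ are those computed explicitly in \cite{Iliev}. Multiplication by the other variables $x_j$ changes the total degree $t_d$ by at most one, but nothing has been claimed about its effect on the other indices. In this section it is shown that full second-order bispectrality is incompatible with a generic rotation.

Call a doubly classical matrix \emph{fully bispectral} if all the matrices $My_jM^T$ and $M^Tx_jM$ are of second order. Call it \emph{quadratic} if none of its $2d$ lattices is an affine function of $k$ or of $q^{\pm k}$. Let $M$ have both properties. Put $t^*=(N,\dots,N)$, and suppose that $M(s,t^*)\neq0$ for all $s$.

Each $x_j$ changes $t_1$ by at most one. Hence $M(\cdot,t^*)\Pi_k$ lies in the span of the columns with $t_1\geqslant N-k$, and it is equal to this span by dimension. The weight $w'(s)=M(s,t^*)^2$ is therefore classical on the same lattices as $w$. Its operator is conjugate to $My_1M^T$ and has the eigenvalues $\wt\theta^1_{N-k}$.

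Since $M$ is quadratic, both $w$ and $w'$ fall under the first case of Section \ref{ident}. The plane containing the $v_j$ does not contain $(1,0)$. For otherwise $\nu$ would divide $1$ and each $f_j$ would be a multiple of $\nu$, which makes the lattices linear or $q$-linear. So $\kappa_j$ is the value at $f_j$ of a linear form on $\cS$ that does not depend on $j$. The same is true for $w'$, with the same $f_j$. By \eqref{mom} and \eqref{array}, the normalized means for $w$ are
\[
\bar x_j=\E\Big[\frac{x_j-\theta^j_0}{\theta^j_N-\theta^j_0}\Big]=1-\frac{\kappa_j}{\rho(1)f_j(1)},
\]
and there is a similar formula for the means $\bar x_j'$ for $w'$. The vectors $f_j(1)\,(1,\bar x_j,\bar x_j')$ thus depend linearly on $f_j\in\cS$. As $\dim\cS=2$, the $d$ points $(\bar x_j,\bar x'_j)$ are collinear.

Now let such matrices tend to $M_R$, where the column $1$ of $R$ has no zero entry. The condition $M(s,t^*)\neq0$ then holds near the limit. The normalized variables lie in $[0,1]$. Any limit point of the $j$th one depends only on $s_j$ and has degree one for $M_R$, so it is $s_j/N$. The weights $w$ and $w'$ tend to multinomial distributions with probabilities $R_{i0}^2$ and $R_{i1}^2$. Hence $(\bar x_j,\bar x'_j)$ tends to $\sum_{1\leqslant i\leqslant j}(R_{i0}^2,R_{i1}^2)$. These limit points are again collinear, which proves the following.

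\begin{theorem}\label{T4}
Let $R$ be as in \eqref{MR}, with no zero entry in its column $1$. If $M_R$ is a limit of quadratic, fully bispectral, doubly classical matrices, then the ratio $R_{j1}^2/R_{j0}^2$ is the same for $j=2,\dots,d$. For $d\geqslant3$, a generic Griffiths family is therefore not such a limit.
\end{theorem}

\section{Conclusion}

We have determined, in every dimension, the mutually dual orthogonal polynomials on a triangular grid that satisfy a second-order equation on each side. The total degree is governed by univariate $q$-Racah polynomials, as Leonard's theorem would suggest. What is new in several variables is the free orthogonal matrix $Z$. Together with the freedom left by \eqref{match}, it accounts for the gap between the parameter counts of Griffiths and of Tratnik. It provides the $q$-extension and the Racah-level analogue sought in \cite{GVZ}, in the sense of orthogonality, duality and one second-order equation on each side. By Theorem~\ref{T4}, no quadratic extension on these grids keeps all $2d$ second-order equations for a generic rotation when $d\geqslant3$.

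Some questions remain. Monotonicity of the lattices served only to exclude $q=-1$, where families of Bannai--Ito type are expected. Grids in which a variable depends on several indices, such as those of the symmetric polynomials of \cite{vDS}, are not covered. Finally, in one variable the difference equation follows from duality alone. We do not know whether condition (iii) follows from (i) and (ii) for large $N$.

\appendix
\section{Background on Askey--Wilson polynomials and Leonard pairs}

The published results used in the text are collected here.

\subsection*{Askey--Wilson and $q$-Racah polynomials}

See \cite{AW,KLS}. We write $(a)_k=(a;q)_k$, $(a,b)_k=(a)_k(b)_k$ and $(az^\pm)_k=(az,a/z)_k$. With $x=z+z^{-1}$ and $\theta_i=aq^i+a^{-1}q^{-i}$, one has $(az^\pm)_k=\prod_{i<k}(-aq^i)(x-\theta_i)$. Put $\Lambda=abce$. The normalized Askey--Wilson functional $\cL_{a,b,c,e}$ on polynomials in $x$ is symmetric and rational in its four parameters. It satisfies
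\begin{equation}\label{A1}
\cL_{a,b,c,e}\big[(az^\pm)_kF\big]=\frac{(ab,ac,ae)_k}{(\Lambda)_k}\,\cL_{aq^k,b,c,e}[F].
\end{equation}
The polynomials
\begin{equation}\label{A2}
p_n(x;a,b,c,e)=a^{-n}\sum_{k=0}^n\frac{(q^{-n},\Lambda q^{n-1})_k}{(q)_k}\,q^k\,(az^\pm)_k\,(abq^k,acq^k,aeq^k)_{n-k}
\end{equation}
are symmetric in the parameters, and
\begin{equation}\label{A3}
\cL_{a,b,c,e}[p_np_m]=\delta_{nm}\,\frac{(1-\Lambda/q)\,(q,ab,ac,ae,bc,be,ce)_n}{(1-\Lambda q^{2n-1})\,(\Lambda/q)_n}.
\end{equation}
It is seen from \eqref{A2} that $p_n(x;a,c,uz',u/z')$ has total degree at most $n$ in $x$ and $z'+1/z'$.

If $ab=q^{-N}$, the functional is a sum over the points $x=\theta_s$, $0\leqslant s\leqslant N$. The weights are proportional to
\[
\frac{1-a^2q^{2s}}{1-a^2}\,\frac{(a^2,ab,ac,ae)_s}{(q,aq/b,aq/c,aq/e)_s}\Big(\frac q\Lambda\Big)^s ,
\]
and this expression has a finite nonzero limit when $c$ or $e$ tends to $0$. The polynomials $p_0,\dots,p_N$ are then the $q$-Racah polynomials. They are eigenfunctions of a three-point operator in $s$, with eigenvalues $q^{-n}+\Lambda q^{n-1}$.

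\subsection*{Tridiagonal pairs and Leonard pairs}

A tridiagonal pair consists of two diagonalizable operators on a finite-dimensional space, with no common proper invariant subspace, each of which is block tridiagonal for an ordering of the eigenspaces of the other. The two operators have the same number $D+1$ of eigenspaces. The dimensions $d_0,\dots,d_D$ of these eigenspaces are the same for both operators and satisfy $d_i=d_{D-i}$ \cite{ITT}. Over $\C$ one has $d_0=1$ \cite{NT}. When all the $d_i$ are $1$, the pair is a Leonard pair.

A Leonard pair $(x,B)$ with ordered eigenvalues $\theta_0,\dots,\theta_N$ and $\lambda_0,\dots,\lambda_N$ has a basis in which
\begin{equation}\label{A6}
x\tau_k=\theta_k\tau_k+\tau_{k+1},\qquad B\tau_k=\lambda_k\tau_k+\varphi_k\tau_{k-1},\qquad \tau_{-1}=\tau_{N+1}=0 .
\end{equation}
By \cite[Theorems 1.9 and 1.11]{Ter}, the sequences $\theta,\lambda,\varphi$ determine the pair up to isomorphism, and the pair $(B,x)$ has the same sequence $\varphi$. Moreover no $\varphi_k$ vanishes, and
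\begin{equation}\label{A4}
\varphi_k=\phi\sum_{i=0}^{k-1}\frac{\theta_i-\theta_{N-i}}{\theta_0-\theta_N}+(\lambda_k-\lambda_0)(\theta_{k-1}-\theta_N)
\end{equation}
for some $\phi\neq0$. Finally, there is a number $q$ such that
\begin{equation}\label{A5}
\frac{\theta_{k-2}-\theta_{k+1}}{\theta_{k-1}-\theta_k}=\frac{\lambda_{k-2}-\lambda_{k+1}}{\lambda_{k-1}-\lambda_k}=1+q+q^{-1},\qquad 2\leqslant k\leqslant N-1 .
\end{equation}

\end{document}
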